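\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\rv}{{\rm vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Lipschitz continuity of harmonic maps]{A short proof of the Lipschitz
continuity of harmonic maps between Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of F. H. Lin and J. Jost, H.-C. Zhang and X.-P. Zhu proved
that an energy minimizing map from an Alexandrov space with curvature bounded
below into a space of non-positive curvature is locally Lipschitz. We give a
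short proof of their theorem. Every Sobolev map satisfies
$d_Y^2(u(x),u(y))\ls|xy|^2(G(x)+G(y))$ with an integrable function $G$. We show
that for a harmonic map one may, up to boundary terms, smooth $G$ by the heat
semigroup, and this makes it bounded.
\end{abstract}

\maketitle

\section{Introduction}

Energy minimizing maps between Riemannian manifolds are smooth when the target
is simply connected and non-positively curved. The classical gradient estimate
for them comes from the Bochner formula, and its constant sees only the
dimension of the domain and a lower bound for its curvature. It is therefore
natural to expect the estimate to survive when both spaces are singular.

\subsection{Harmonic maps between singular spaces and H\"older continuity}

The theory for singular targets goes back to Gromov and Schoen \cite{GS}.
Korevaar and Schoen \cite{KS} defined the energy of a map into a metric space
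as a limit of averaged difference quotients, and Kuwae and Shioya \cite{KSh}
extended the definition to domains in Alexandrov spaces with curvature bounded
below. Minimizers of this energy are called \emph{harmonic maps}. The first
regularity theorem in this setting concerns targets that are NPC, that is,
complete $CAT(0)$ spaces.

\begin{thm}[Jost \cite{J97}, Lin \cite{Lin}]\label{holder}
A harmonic map from a bounded domain of an Alexandrov space with curvature
bounded below into an NPC space has a locally H\"older continuous
representative.
\end{thm}

We always work with this representative, and we use only its continuity.

\subsection{Lipschitz continuity and main result}

For smooth domains, Lipschitz continuity was proved in \cite{KS}. Lin
\cite{Lin} and Jost \cite{J98} asked whether it holds for singular domains,
and Zhang and Zhu \cite{ZZ} showed that it does. Our aim is a short proof of
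their result, in the following form.

\begin{thm}\label{main}
Let $M$ be an $n$-dimensional Alexandrov space with curvature $\gs k$, where
$k\ls0$, and let $\Omega\subset M$ be a bounded domain. Let $u$ be a harmonic
map from $\Omega$ into an NPC space $(Y,d_Y)$, which need not be locally
compact. If $R\ls1$ and $B_q(2R)\subset\Omega$, then
$$
d_Y\big(u(x),u(y)\big)\ls C(n,k)
\Big(\frac{E^u(B_q(R))}{\rv(B_q(R))}\Big)^{1/2}|xy|
\qquad\text{for all }x,y\in B_q(R/16),
$$
where $E^u$ is the energy measure of $u$.
\end{thm}

This contains \cite[Theorem 1.4]{ZZ}, where the right-hand side also has an
oscillation term and the constant may depend on $R$. The sharper form is known
as well, see \cite{Gi}; only the proof is new.

The proof in \cite{ZZ} shows that a Hopf--Lax transform of
$d_Y(u(x),u(y))$ is a super-solution of a heat equation. Its key mean value
inequality holds only almost everywhere, so a perturbation argument is needed
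to move a minimum point into the good set. Mondino and Semola \cite{MS} and
Gigli \cite{Gi} extended the theorem to $RCD(K,N)$ domains, and replaced the
second variation of arc-length by the Wasserstein contraction of the heat
flow. They also use the Hopf--Lax transform, a perturbation principle, a
passage from pointwise to distributional Laplacian bounds, and a Harnack or
Moser estimate. More recent work treats $CAT(\kappa)$ targets \cite{Ge} and the
harmonic map heat flow \cite{HZZ}; for the flow on smooth domains there is an
elementary argument in \cite{LW}.

The proof below needs none of these four steps. We show that $u$ satisfies a
mean value inequality for the heat kernel at time $h$, with an error that is
$o(h)$ \emph{in $L^1$}. We then apply it $T/h$ times to the inequality
$$
d^2_Y\big(u(x),u(y)\big)\ls|xy|^2\big(G(x)+G(y)\big),\qquad G\in L^1,
$$
which holds for every Sobolev map. In the interior, each application replaces
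$G$ by its heat average $P_hG$. The heat semigroup preserves integrals, so the
accumulated error is $(T/h)\cdot o(h)$ in $L^1$, and it disappears as $h\to0$.
What remains is the bounded function $P_TG$. No extremal point is ever
selected, and so exceptional sets cause no trouble.

Several ideas are borrowed. The cancellation behind Proposition \ref{defect},
and its combination with quadrilateral comparison, are due to Zhang and Zhu
\cite[Section 6]{ZZ}. Almost-everywhere heat kernel versions of these steps,
used together with Wasserstein contraction, are in \cite{MS,Gi}, which are the
works closest to ours. Lipschitz bounds for NPC-valued maps were obtained by
iterating a contracting Markov kernel in Sturm's semigroup approach
\cite{St05}, and couplings were applied to harmonic maps by Kendall \cite{Ke}.
Lemma \ref{haj} is Haj\l asz's inequality \cite{HK}, Lemma \ref{sub} is due to
Jost \cite{J97} (see also \cite{EF}), and the final absorption is the usual
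one from \cite{GG}. To our knowledge, the new point is the iteration of an
$L^1$ error on Haj\l asz's inequality, carried out in Section \ref{s5}.

Besides continuity, the results we quote are Facts \ref{geo}, \ref{heat},
\ref{energy} and the quadrilateral inequality \eqref{quad}. None of these
concerns harmonic maps, and no result of \cite{ZZ,MS,Gi} is used.

\subsection{Organization of the paper}

Section \ref{s2} lists standard facts on Alexandrov spaces and their heat
kernels. Section \ref{s3} contains two lemmas on Sobolev maps. The mean value
inequality is proved in Section \ref{s4}, and Theorem \ref{main} in Section
\ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Alexandrov spaces with curvature $\gs k$}

As in \cite{ZZ}, $M$ is complete and has no boundary. We write $|xy|$ for the
distance, $\rv$ for the $n$-dimensional Hausdorff measure, and $dx$ for
$d\rv(x)$. The symbols $C_0(U)$ and $Lip_0(U)$ denote the continuous and the
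Lipschitz functions with compact support in $U$. The letter $C$ stands for
constants depending only on $n$ and $k$.

Put $K=(n-1)|k|$. Then $(M,|\cdot\cdot|,\rv)$ is an $RCD(-K,n)$ space
\cite{Pe,ZZ10,KMS,AGS}. We use this only to quote the following results.

\begin{fact}\label{geo}
{\rm(1) (\cite{BGP})} The ratio of $\rv(B_x(r))$ to the volume of an $r$-ball
in the $n$-dimensional space form of curvature $k$ is at most $1$ and is
non-increasing in $r$.

{\rm(2) (\cite{BGP})} Almost every $x\in M$ is regular. At a regular point,
$(M,r^{-1}|\cdot\cdot|,r^{-n}\rv,x)$ converges to Euclidean $\R^n$ in the
pointed measured Gromov--Hausdorff sense as $r\to0$.

{\rm(3) (\cite{Ra})} If $r\ls4$ and $w\in W^{1,2}(B_x(2r))$ has mean $\bar w$
on $B_x(r)$, then
$$\fint_{B_x(r)}|w-\bar w|\ls Cr\fint_{B_x(2r)}|\nabla w|.$$
\end{fact}

\subsection{The heat kernel}

Let $P_tw(x)=\int_M p_t(x,y)w(y)\,dy$ be the heat semigroup of the Dirichlet
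form $\int\ip{\nabla v}{\nabla w}$, with $P_0w=w$. The kernel $p_t$ is
symmetric and locally Lipschitz, and $p_t(x,y)\,dy$ is a probability measure.
In particular $P_t$ preserves the integral of a nonnegative function. Write
$\gamma_t(r)=(4\pi t)^{-n/2}e^{-r^2/4t}$.

\begin{fact}\label{heat}
{\rm(1) (\cite[Theorems 1.1, 1.2 and their corollaries]{JLZ})} For $0<t\ls1$,
every $x$ and almost every $y$,
$$
p_t(x,y)+\sqrt t\,|\nabla p_t(x,\cdot)|(y)
\ls\frac{C}{\rv(B_y(\sqrt t))}\,e^{-|xy|^2/5t}.
$$

{\rm(2) (\cite{AGS}; \cite{GKO} for compact $M$)} For all $x,y\in M$ and $t>0$
there is a probability measure $\pi$ on $M\times M$, with marginals
$p_t(x,\cdot)\rv$ and $p_t(y,\cdot)\rv$, such that
$$\int|x'y'|^2\,d\pi(x',y')\ls e^{2Kt}|xy|^2.$$

{\rm(3) (\cite[Theorem 3.3]{AHT}, applied to the rescalings in Fact
\ref{geo}(2))} If $x$ is regular and $A>0$, then
$$\lim_{t\to0}\ \sup_{y\in B_x(A\sqrt t)}t^{n/2}\,
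\big|p_t(x,y)-\gamma_t(|xy|)\big|=0.$$
\end{fact}

From Fact \ref{heat}(1), symmetry and volume comparison we get, for
$0<t\ls1$, $\rho>0$ and all $x\in M$,
\begin{gather}
p_t(x,\cdot)\ls\frac{C}{\rv(B_x(\sqrt t))},\qquad
\int_M|xy|^4p_t(x,y)\,dy\ls Ct^2,\label{moment}\\
\int_{M\setminus B_x(\rho)}p_t(x,y)\,dy\ls\frac{Ct^2}{\rho^4}.\label{tail}
\end{gather}

\section{Energy functional}\label{s3}

Let $c_n=\int_{\{\xi\in\R^n:\,|\xi|<1\}}\xi_1^2\,d\xi$. For $u\in L^2(\Omega,Y)$,
$\phi\in C_0(\Omega)$ and $\rho>0$, set
$$
E^u_\rho(\phi)=\frac1{c_n\rho^{n+2}}\int_\Omega\phi(x)
\int_{B_x(\rho)\cap\Omega}d_Y^2\big(u(x),u(y)\big)\,dy\,dx.
$$
The map $u$ belongs to $W^{1,2}(\Omega,Y)$ if
$\sup_{0\ls\phi\ls1}\limsup_{\rho\to0}E^u_\rho(\phi)<\infty$.

\begin{fact}[Kuwae--Shioya \cite{KSh}]\label{energy}
If $u\in W^{1,2}(\Omega,Y)$, there is a finite Borel measure $E^u$ on $\Omega$
such that $E^u_\rho(\phi)\to\int\phi\,dE^u$ as $\rho\to0$, for every
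$\phi\in C_0(\Omega)$. For $Y=\R$ one recovers the usual space
$W^{1,2}(\Omega)$, and $E^w=|\nabla w|^2\rv$.
\end{fact}

Let $g^2$ be the density of the absolutely continuous part of $E^u$, with
$g\gs0$. By the triangle inequality and Fact \ref{energy}, for each $P\in Y$
we have $d_Y(u,P)\in W^{1,2}(\Omega)$ and
\begin{equation}\label{grad}
|\nabla d_Y(u,P)|\ls g\quad\text{a.e.}
\end{equation}

\smallskip\noindent\textbf{Normalization.}
The estimate in Theorem \ref{main} is invariant under scaling of $M$, and
multiplying distances by $16/R\gs1$ keeps the curvature $\gs k$. So from now on
we take $R=16$, and we write
$$
B_s=B_q(s),\qquad B=B_2,\qquad \mathscr E=E^u(B_{16})/\rv(B_{16}).
$$
In this section $u$ is any continuous map in $W^{1,2}(\Omega,Y)$, and
$B_{32}\subset\Omega$. Let $\bar u=u$ on $B$ and $\bar u=u(q)$ on
$M\setminus B$, and put
$$f(x,y)=d_Y\big(\bar u(x),\bar u(y)\big),\qquad x,y\in M.$$
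This is a bounded Borel function, uniformly continuous on $B\times B$.

\begin{lem}\label{haj}
There is a Borel function $G:M\to[0,\infty]$ with
$\int_MG\ls C\,E^u(B_{16})$ such that
$$f^2(x,y)\ls|xy|^2\big(G(x)+G(y)\big)\qquad\text{for all }x,y\in B.$$
\end{lem}

\begin{proof}
For $x\in B$ let $g^*(x)=\sup_{0<r\ls8}\fint_{B_x(r)}g$. The maximal theorem
for doubling measures gives $\int_B(g^*)^2\ls C\int_{B_{10}}g^2\ls
C\,E^u(B_{16})$.

Fix $x\ne y$ in $B$, and let $r=|xy|<4$ and $w=d_Y(u,u(y))$. By Fact
\ref{geo} and \eqref{grad}, the means of $w$ on $B_x(2^{-i}r)$ and on
$B_x(2^{-i-1}r)$ differ by at most $C2^{-i}r\,g^*(x)$, for each $i\gs0$. Since
$w$ is continuous, its mean on $B_x(r)$ is within $Cr\,g^*(x)$ of $w(x)$. By
Fact \ref{geo} again, so is its mean on the ball of radius $r/2$ about a
midpoint of $x$ and $y$. The same holds with $y$ in place of $x$. Hence
$f(x,y)=w(x)-w(y)\ls Cr\,(g^*(x)+g^*(y))$, and we take $G=C(g^*)^2\one_B$.
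\end{proof}

Next we replace balls by the heat kernel in the definition of the energy. For
real-valued functions, results of this type are in \cite{BPP}.

\begin{lem}\label{heatenergy}
For every nonnegative $\phi\in C_0(B)$, as $h\to0$,
$$
\int_B\phi(x)\int_Mf^2(x,y)\,p_h(x,y)\,dy\,dx\ls2h\int\phi\,dE^u+o(h).
$$
\end{lem}

\begin{proof}
By \eqref{tail}, the points $y\notin B$ contribute $O(h^2)$. On $B\times B$ we
use $p_h\ls\gamma_h+(p_h-\gamma_h)_+$, where $\gamma_h$ is evaluated at $|xy|$.

(i) \emph{The Gaussian part.} The function
$$J(\rho)=\frac1{c_n\rho^{n+2}}\int_B\phi(x)\int_{B_x(\rho)\cap B}f^2(x,y)\,dy\,dx$$
equals $E^u_\rho(\phi)$ for small $\rho$. So it tends to $\int\phi\,dE^u$ as
$\rho\to0$, and it is bounded on $(0,\infty)$. Since
$\gamma_h(r)=\int_r^\infty|\gamma_h'(\rho)|\,d\rho$, Fubini's theorem and
scaling give
$$
\int_B\!\int_B\phi(x)f^2\gamma_h\,dy\,dx
=h\int_0^\infty J(\sqrt h\rho)\,c_n\rho^{n+2}|\gamma_1'(\rho)|\,d\rho
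=2h\int\phi\,dE^u+o(h).
$$
Here we used dominated convergence and
$\int_0^\infty c_n\rho^{n+2}|\gamma_1'|\,d\rho
=\int_{\R^n}\xi_1^2\gamma_1(|\xi|)\,d\xi=2$.

(ii) \emph{The remainder.} By Lemma \ref{haj} and the symmetry of both kernels,
$$
\int_B\!\int_Bf^2\,(p_h-\gamma_h)_+\ls2h\int_MG\,\theta_h,\qquad
\theta_h(x):=\frac1h\int_M|xy|^2(p_h-\gamma_h)_+\,dy.
$$
By \eqref{moment}, $\theta_h\ls C$, and the points with $|xy|\gs A\sqrt h$
contribute at most $C/A^2$ to $\theta_h(x)$. If $x$ is regular, the
contribution of the other points tends to $0$, by Facts \ref{heat}(3) and
\ref{geo}(1). As $A$ is arbitrary, $\theta_h\to0$ almost everywhere. Dominated
convergence gives $\int G\theta_h\to0$.
\end{proof}

\section{A mean value inequality}\label{s4}

\subsection{NPC spaces}

In an NPC space, the distance between two points of a geodesic triangle is at
most the distance between the corresponding points of its Euclidean comparison
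triangle. Moreover, any four points $P,Q,P',Q'\in Y$ satisfy Reshetnyak's
quadrilateral inequality (\cite[Section 2.1]{KS}, \cite[Proposition 2.4]{St03})
\begin{equation}\label{quad}
d_Y^2(P',Q)+d_Y^2(P,Q')-d_Y^2(P,P')-d_Y^2(Q,Q')\ls2\,d_Y(P,Q)\,d_Y(P',Q').
\end{equation}

\subsection{Harmonic maps}

From now on $u$ is harmonic, and continuous by Theorem \ref{holder}. Thus
$E^u(\Omega)\ls E^v(\Omega)$ for every $v\in W^{1,2}(\Omega,Y)$ that agrees with
$u$ outside a compact subset of $\Omega$. This property enters only through
the next lemma.

\begin{lem}\label{sub}
Let $P\in Y$ and $w=d_Y^2(u,P)$. For every nonnegative $\phi\in Lip_0(\Omega)$,
$$-\int_\Omega\ip{\nabla\phi}{\nabla w}\gs2\int\phi\,dE^u.$$
\end{lem}

\begin{proof}
Since $u$ is continuous, $w\in W^{1,2}_{\rm loc}(\Omega)$. For small $t>0$ put
$a=1-t\phi\in[0,1]$. Let $v(x)$ be the point of the geodesic from $P$ to $u(x)$
at distance $a(x)\,d_Y(P,u(x))$ from $P$. Vectors in the plane satisfy
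$$|a\xi-b\eta|^2=ab\,|\xi-\eta|^2+(a-b)\big(a|\xi|^2-b|\eta|^2\big).$$
So comparison for the triangle with vertices $P,u(x),u(y)$ gives
\begin{align*}
d_Y^2\big(v(x),v(y)\big)\ls{}&a(x)a(y)\,d_Y^2\big(u(x),u(y)\big)\\
&+\big(a(x)-a(y)\big)\big((aw)(x)-(aw)(y)\big).
\end{align*}
Insert this in $E^v_\rho$ and let $\rho\to0$. For the first term use
$a(y)=a(x)+O(\rho)$, and for the second polarize the real-valued case of Fact
\ref{energy}. We find that $v\in W^{1,2}(\Omega,Y)$ and
$E^v\ls a^2E^u+\ip{\nabla a}{\nabla(aw)}\rv$. By minimality,
$$
0\ls E^v(\Omega)-E^u(\Omega)
\ls-2t\int\phi\,dE^u-t\int_\Omega\ip{\nabla\phi}{\nabla w}+O(t^2).
$$
Divide by $t$ and let $t\to0$.
\end{proof}

\subsection{The mean value defect}

For $h>0$ and $x\in B$, define
$$
D_h(x)=\sup_{z\in B}\Big\{f^2(x,z)
+\int_M\big[f^2(x,x')-f^2(z,x')\big]\,p_h(x,x')\,dx'\Big\}.
$$
This function is bounded and lower semi-continuous. The choice $z=x$ shows that
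$D_h\gs0$.

\begin{prop}\label{defect}
For every $s<2$, we have $\int_{B_s}D_h=o(h)$ as $h\to0$.
\end{prop}

\begin{proof}
Choose $\phi,\chi\in Lip_0(B)$ with values in $[0,1]$, such that $\phi=1$ on
$B_s$ and $\chi=1$ on a neighborhood of ${\rm supp}\,\phi$. Let
$x\in{\rm supp}\,\phi$ and $z\in B$, and write $w=f^2(z,\cdot)$ and
$p_t=p_t(x,\cdot)$. The heat equation for $p_t$ and the Leibniz rule give
\begin{align*}
\frac d{dt}P_t(\chi w)(x)&=-\int\ip{\nabla p_t}{\nabla(\chi w)}\\
&=-\int\ip{\nabla(\chi p_t)}{\nabla w}
+\int\big(p_t\ip{\nabla\chi}{\nabla w}-w\ip{\nabla\chi}{\nabla p_t}\big).
\end{align*}
By Lemma \ref{sub}, the first term on the last line is at least
$2\int\chi p_t\,dE^u$. The second is $O(t)$, uniformly in $x$ and $z$. Indeed,
$w$ is bounded in $L^\infty(B)\cap W^{1,2}(B)$ independently of $z$ by
\eqref{grad}, and $\nabla\chi$ vanishes within a fixed distance of $x$, so Fact
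\ref{heat}(1) applies. Now integrate over $t\in(0,h)$. Since $w\gs\chi w$ and
$P_t(\chi w)(x)\to w(x)$ as $t\to0$, we get
$$
P_hw(x)-w(x)\gs2\int_0^h\!\!\int\chi(y)\,p_t(x,y)\,dE^u(y)\,dt-O(h^2).
$$
The right-hand side does not depend on $z$. Therefore
$$
D_h(x)\ls\int_Mf^2(x,y)\,p_h(x,y)\,dy
-2\int_0^h\!\!\int\chi(y)\,p_t(x,y)\,dE^u(y)\,dt+O(h^2).
$$
Multiply by $\phi(x)$, integrate, and apply Lemma \ref{heatenergy}:
$$
\int_B\phi\,D_h\ls2h\int\phi\,dE^u-2\int_0^h\!\!\int\chi\,P_t\phi\,dE^u\,dt+o(h).
$$
By \eqref{moment}, $\chi P_t\phi\to\chi\phi=\phi$ uniformly as $t\to0$. So the
right-hand side is $o(h)$. Since $D_h\gs0$, the proposition follows.
\end{proof}

\begin{cor}\label{twopoint}
Let $x,y\in B$, and let $\pi$ be a probability measure on $M\times M$ with
marginals $p_h(x,\cdot)\rv$ and $p_h(y,\cdot)\rv$. Then
$$2f^2(x,y)\ls2f(x,y)\int f\,d\pi+D_h(x)+D_h(y).$$
\end{cor}

\begin{proof}
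By \eqref{quad}, for all $x',y'\in M$,
$$
\big[f^2(y,x')-f^2(x,x')\big]+\big[f^2(x,y')-f^2(y,y')\big]\ls2f(x,y)f(x',y').
$$
Integrate against $d\pi(x',y')$. By the definition of $D_h$, the integrals of
the two brackets are at least $f^2(x,y)-D_h(x)$ and $f^2(x,y)-D_h(y)$.
\end{proof}

\section{Lipschitz regularity}\label{s5}

Fix $\varepsilon>0$. For $0<s\ls2$ put
$$
\Lambda(s)=\sup_{x,y\in B_s,\ x\ne y}
\frac{\big(f(x,y)-\varepsilon\big)_+^2}{|xy|^2}.
$$
This is finite, because $f$ is bounded and $f(x,y)\ls\varepsilon$ whenever
$x,y\in B$ are close enough. We shall bound $\Lambda(1)$ independently of
$\varepsilon$.

\subsection{Iteration of the mean value inequality}

\begin{prop}\label{key}
If $0<s<s+3\delta\ls2$, then
$$\Lambda(s)\ls C\delta^{-n}\mathscr E+2^{-n-1}\Lambda(s+3\delta).$$
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda(s+3\delta)$. Let $F=(f-\varepsilon)_+$ on
$B_{s+3\delta}\times B_{s+3\delta}$, and $F=0$ on the rest of $M\times M$. With
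$G$ from Lemma \ref{haj}, put
$$\alpha=G+2\Lambda\,\one_{M\setminus B_{s+\delta}}.$$
Let $\sigma=2^{-n-3}e^{-2K}$. By \eqref{tail} there is $c=c(n,k)\in(0,1]$ such
that, for $T=c\delta^2\ls1$,
\begin{equation}\label{sigma}
\int_{M\setminus B_x(\delta)}p_t(x,y)\,dy\ls\sigma
\qquad\text{for all }x\in M,\ 0<t\ls T.
\end{equation}
Let $N$ be a positive integer and $h=T/N$.

\smallskip\noindent\emph{Step 1. One time step.}
Define
$$
b_h=\Big(\frac{D_h}{2\varepsilon}+(\sup f)\,P_h\one_{M\setminus B_{s+3\delta}}\Big)
\quad\text{on }B_{s+2\delta},\qquad b_h=0\quad\text{elsewhere}.
$$
By Proposition \ref{defect} and \eqref{tail}, $\int_Mb_h=o(h)$. We claim that
for $x,y\in B_{s+2\delta}$ and any $\pi$ as in Corollary \ref{twopoint},
\begin{equation}\label{onestep}
F(x,y)\ls\int F\,d\pi+b_h(x)+b_h(y).
\end{equation}
This is trivial if $f(x,y)\ls\varepsilon$. Otherwise, divide the inequality of
Corollary \ref{twopoint} by $2f(x,y)>2\varepsilon$, subtract $\varepsilon$, and
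use
$$
f(x',y')-\varepsilon\ls F(x',y')+(\sup f)
\big(\one_{M\setminus B_{s+3\delta}}(x')+\one_{M\setminus B_{s+3\delta}}(y')\big).
$$

\smallskip\noindent\emph{Step 2. Induction.}
Let $H_0=0$ and $H_{j+1}=P_hH_j+b_h$. We claim that for $0\ls j\ls N$ and all
$x,y\in M$,
\begin{equation}\label{ind}
F(x,y)\ls e^{Kjh}\,|xy|\,\big(P_{jh}\alpha(x)+P_{jh}\alpha(y)\big)^{1/2}
+H_j(x)+H_j(y).
\end{equation}
For $j=0$ this follows from Lemma \ref{haj}. Assume it for some $j<N$, and put
$t=(j+1)h$.

Suppose first that one of the two points, say $x$, lies outside
$B_{s+2\delta}$. Then $B_x(\delta)$ does not meet $B_{s+\delta}$, so
\eqref{sigma} gives $P_t\alpha(x)\gs2\Lambda(1-\sigma)\gs\Lambda$. Since
$F(x,y)\ls\Lambda^{1/2}|xy|$ everywhere, \eqref{ind} holds for $j+1$.

If both points lie in $B_{s+2\delta}$, take $\pi$ from Fact \ref{heat}(2) at
time $h$. Integrating \eqref{ind} against $\pi$ and using the Cauchy--Schwarz
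inequality, we get
\begin{align*}
\int F\,d\pi
&\ls e^{Kjh}\Big(\int|x'y'|^2d\pi\Big)^{1/2}
\big(P_t\alpha(x)+P_t\alpha(y)\big)^{1/2}+P_hH_j(x)+P_hH_j(y)\\
&\ls e^{Kt}\,|xy|\,\big(P_t\alpha(x)+P_t\alpha(y)\big)^{1/2}
+P_hH_j(x)+P_hH_j(y).
\end{align*}
Together with \eqref{onestep}, this is \eqref{ind} for $j+1$.

\smallskip\noindent\emph{Step 3. The limit $N\to\infty$.}
Since $P_h$ preserves integrals,
$$\int_MH_N=N\int_Mb_h=\frac Th\cdot o(h)\longrightarrow0.$$
So $H_N\to0$ outside a null set $Z$, along a subsequence. For $x\in B_s$, the
bounds \eqref{moment} and \eqref{sigma} give
$$
P_T\alpha(x)\ls\frac{C\int_MG}{\rv(B_x(\sqrt T))}+2\sigma\Lambda
\ls C\delta^{-n}\mathscr E+2\sigma\Lambda,
$$
because $\rv(B_x(\sqrt T))\gs C^{-1}\delta^n\rv(B_{16})$ by volume comparison.
Hence \eqref{ind} with $j=N$ yields, in the limit,
$$
F^2(x,y)\ls e^{2K}|xy|^2\big(C\delta^{-n}\mathscr E+4\sigma\Lambda\big)
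\qquad\text{for }x,y\in B_s\setminus Z.
$$
By continuity this holds for all $x,y\in B_s$. As $4\sigma e^{2K}=2^{-n-1}$,
the proposition is proved.
\end{proof}

\subsection{Lipschitz continuity of harmonic maps}

\begin{proof}[Proof of Theorem \ref{main}]
Let $s_i=2-2^{-i}$ for $i\gs0$. Proposition \ref{key}, with
$3\delta=2^{-i-1}$, gives
$$\Lambda(s_i)\ls C\,2^{ni}\mathscr E+2^{-n-1}\Lambda(s_{i+1}).$$
Therefore, for every $m\gs1$,
$$
\Lambda(1)\ls C\mathscr E\sum_{i=0}^{m-1}2^{-i}+2^{-(n+1)m}\Lambda(2).
$$
Since $\Lambda(2)<\infty$, letting $m\to\infty$ gives
$\Lambda(1)\ls C\mathscr E$. In other words,
$$
d_Y\big(u(x),u(y)\big)\ls\varepsilon+C\mathscr E^{1/2}|xy|
\qquad\text{for all }x,y\in B_1.
$$
The constant does not depend on $\varepsilon$, so we may let
$\varepsilon\to0$. In the normalization $R=16$, this is the assertion of the
theorem.
\end{proof}

\end{document}
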